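\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Rank stability in $S_n$-extensions\\ with prescribed dimension and rank}
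\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K/F$ be an extension of number fields of degree $n\ge2$ whose Galois closure has group $S_n$. We show that in every dimension $g\ge1$ there are infinitely many hyperelliptic Jacobians $J/F$ with geometric endomorphism ring $\Z$ and $\rank J(F)=\rank J(K)=1$. The common rank can be any prescribed $r$ once $g\ge 2^{2r-1}$, and for quadratic extensions the two ranks can be prescribed separately. No condition is placed on $F$ or on the ramification of $K/F$.
\end{abstract}

\section{Introduction}

Let $K/F$ be an extension of number fields. If some abelian variety $A/F$ satisfies $\rank A(F)=\rank A(K)>0$, then $\OO_F$ is diophantine in $\OO_K$; see \cite{MRSh}. Koymans and Pagano \cite{KP} constructed enough such examples to settle Hilbert's tenth problem for all rings of integers. Alp\"oge, Bhargava, Ho, and Shnidman \cite{ABHS} proved that an example exists for every quadratic extension. Their variety is a Weil restriction of a Jacobian with complex multiplication. Its dimension depends on $K$, and its rank is not determined. Zywina \cite{Z1} then found, for every quadratic extension, elliptic curves of rank $1$ over both fields.

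We extend these theorems in the degree, the dimension, and the rank simultaneously. Call $K/F$ an \emph{$S_n$-extension} if it has degree $n\ge2$ and its Galois closure has group $S_n$. The $S_2$-extensions are the quadratic extensions.

\begin{theorem}\label{thm:main}
Let $K/F$ be any $S_n$-extension of number fields. Let $r\ge0$ and $g\ge1$, and assume $g\ge2^{2r-1}$ if $r\ge2$. Then there is a curve $y^2=f(x)$ of genus $g$ over $F$ whose Jacobian $J$ satisfies
\[\End(J_{\overline F})=\Z\qquad\text{and}\qquad \rank J(F)=\rank J(K)=r.\]
Such Jacobians occur in infinitely many $\overline F$-isogeny classes.
\end{theorem}

\begin{corollary}
For every $S_n$-extension $K/F$, there are infinitely many elliptic curves $E/F$ with $\rank E(F)=\rank E(K)=1$.
\end{corollary}

For quadratic extensions, every possible pair of ranks occurs.

\begin{theorem}\label{thm:pair}
Let $K/F$ be any quadratic extension of number fields. Let $0\le r\le r'$ and $g\ge1$, and assume $g\ge2^{2r'-1}$ if $r'\ge2$. Then the conclusions of Theorem \ref{thm:main} hold with the rank condition replaced by $\rank J(F)=r$ and $\rank J(K)=r'$.
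\end{theorem}

The closest earlier results on prescribed dimension or rank concern a single field. Over every number field, Koymans and Morgan \cite{KM} construct geometrically simple Jacobians of rank $1$ in every dimension, and Zywina \cite{Z2} constructs elliptic curves of each rank up to $4$.

One would like positive stable rank in every dimension, and especially in dimension one, for an \emph{arbitrary} extension $K/F$. We do not prove this. Our argument needs permutations having a one-dimensional eigenspace for $1$ or $-1$ on the standard representation, and a general Galois group has none. For odd $r$ some hypothesis is to be expected: if $K/F$ is biquadratic with all decomposition groups cyclic, then every elliptic curve over $F$ has root number $+1$ over $K$.

\medskip

Here is an outline of the proof. We use a pencil of curves $y^2=d\prod_P(x-P(u))$, where $P$ runs over $2g+2$ linear forms in $u=(u_1,u_2)$, viewed as points of a plane. If the lines through a further point $c$ match these points in pairs, then $x=c(u)$ gives a rational point on a fixed quadratic twist of the pencil. Projections of cubes, familiar as the switching components of discrete tomography, give configurations with any number of such points $c$.

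For the upper bound we descend on $J$ and on its twist by a self-dual lattice in the standard representation of $S_n$. For even $n$ we obtain such a lattice by working over $\Z[\sqrt2]$. Self-duality lets us ignore the local conditions at the primes that ramify in $K$. We choose $u$ so that, outside a finite set of places, each difference $P(u)-Q(u)$ is a prime whose Frobenius is a longest cycle of odd length. These primes are silent, in the sense used in \cite{ABHS}, for the nontrivial constituent of the lattice modulo $\sqrt2$. We then lower the Selmer ranks one at a time, by making two roots collide to high order at auxiliary primes.

Lowering Selmer ranks prime by prime follows Mazur and Rubin \cite{MR}. Comparing Selmer groups across the fibres of a pencil, and the role of Lemma \ref{lem:rigid}, go back to Colliot-Th\'el\`ene, Skorobogatov, and Swinnerton-Dyer \cite{CSS}. As in \cite{KP,ABHS,Z1,KM}, the prime values come from Kai's theorem \cite{Kai}. We need it with Chebotarev conditions. Frei, K\"onig, and Tinkov\'a \cite{FKT} proved such a version over $\Q$, and we deduce one over number fields.

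\medskip

Section \ref{sec:curves} constructs the pencil and carries out the descent. Section \ref{sec:primes} supplies the prime values, and Section \ref{sec:final} deduces the theorems.

\section{The curves $y^2=d\prod(x-P)$ and their twists}\label{sec:curves}

Let $N$ be the Galois closure of $K/F$, identify $\Gal(N/F)$ with $S_n$, and let $F(\sqrt q)$ be the quadratic subfield of $N$. Let $\sigma_0$ be the cycle $(1\,2\cdots n)$ if $n$ is odd and $(1\,2\cdots n-1)$ if $n$ is even. Put $e_0=h\cdot n!$, where $h$ is the class number of $F$. We write $k^\times/2$ for $k^\times/k^{\times2}$.

Identify linear forms in $u=(u_1,u_2)$ with points of $F^2$, and put $[PQR]=\det(P-Q,P-R)$. Given a set $X$ of $2g+2$ forms and $d\in F^\times$, let
\[f(x)=d\prod_{P\in X}(x-P).\]
When the values $P(u)$ are distinct, let $J_u$ be the Jacobian of the specialization of $y^2=f(x)$ at $u$. For each unordered pair $PQ$ in $X$, fix a sign in $L_{PQ}=\pm(P-Q)$. Define the vector $u_{PQ}$ by $L(u_{PQ})=\det(L_{PQ},L)$ for all forms $L$, and put
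\[\nu_{PQ}=d\prod_{R\ne P,Q}(P-R)(u_{PQ})=\pm d\prod_{R\neq P,Q}[PQR].\]

A prime $v$ is \emph{admissible} if it is odd and unramified in $N$, the forms in $X$ are $v$-integral, and $v(d)=0$. For such $v$, a point $u\in\OO_v^2$ is \emph{smooth} if all $L_{PQ}(u)$ are units. It has a \emph{node of depth $e$ at $PQ$} if $v(L_{PQ}(u))=e>0$ and the other differences are units. The \emph{sign} of the node is the quadratic residue symbol of $d\prod_{R\ne P,Q}(P-R)(u)$. The node is \emph{deep} if $e=e_0$.

\subsection{The configuration}

\begin{proposition}\label{prop:config}
Let $s,g\ge1$, with $g\ge2^{2s-1}$ if $s\ge2$, and let $\kappa_1,\dots,\kappa_s\in F^\times$. There exist $X$, $d$, and forms $c_1,\dots,c_s\notin X$ as follows. The set $X$ is the disjoint union of a pair $OO'$ and of some \emph{blocks}, at least two if $g\ge2$. Calling the pairs other than $OO'$ \emph{ordinary}, we have:
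\begin{enumerate}
\item[(1)] The forms $L_{PQ}$ are pairwise non-proportional.
\item[(2)] For each $j$ there is a perfect matching $\mu_j$ of $X$, made of $OO'$ and pairs within blocks, such that $c_j$ lies on the line $PQ$ for all $PQ\in\mu_j$. No ordinary pair lies in two matchings, and $f(c_j)\in\kappa_jF(u)^{\times2}$.
\item[(3)] In $F^\times/2$, neither $d$ nor any $\nu_{PQ}$ with $PQ$ ordinary lies in $\langle q\rangle$.
\item[(4)] Let $P,R$ lie in different blocks, and let $Q\ne P$ be $O$, $O'$, or a point in the block of $P$. There is an admissible prime $v$, having a smooth point, such that $v([PRQ'])=1$ for $Q'=Q$ and, if $PQ\in\mu_j$, for the partner $Q'$ of $R$ in $\mu_j$. For all other $Q'\ne P,R$ we have $v([PRQ'])=0$.
\item[(5)] For each $j$ with $\kappa_j$ a square, there is an admissible prime $v$ with Frobenius an $n$-cycle, and a point $u\in\OO_v^2$ with a deep node of sign $+1$ at some $PQ\in\mu_j$, such that $(c_j-P)(u)$ and $(c_j-Q)(u)$ have valuation $1$ and all other $(c_i-R)(u)$ are units.
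\end{enumerate}
The primes in (4) and (5) are all distinct, and $q$ is a unit at each of them.
\end{proposition}

\begin{proof}
For parameters $z_j$ put $x_j=(1-\kappa_jz_j^2)^{-1}$ and $\xi_j=(1,x_j)$, so that $x_j(x_j-1)\in\kappa_jF^{\times2}$. A \emph{cube}, with parameters $p\in F^2$ and $t\in F^s$, is the set of points $p+\sum_{j\in T}t_j\xi_j$ for $T\subseteq\{1,\dots,s\}$. A \emph{double cube} is the union of two cubes with parameters $(p,t)$ and $(p,t')$, with $p$ removed. In either set, the lines of direction $\xi_j$ match the points in pairs. In a double cube, $p+t_j\xi_j$ is matched with $p+t_j'\xi_j$.

Take cubes and double cubes with independent parameters and $2g$ points in all. We require at least one double cube, and at least two sets if $g\ge2$. For $s=1$, take $g$ double cubes. For $s\ge2$ this is possible because $2^{s-1}$ and $2^s-1$ are coprime with product less than $g$.

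Send $(a:b:c)\in\mathbb P^2$, with $a\ne0$, to the form $(bu_1+cu_2)/a$. This preserves collinearity. The blocks are the images of our cubes and double cubes, placed in the chart $c=1$. We write $(a_P:b_P:1)$ for the point giving $P$. Let $O,O',c_j$ be the images of $(1:0:0)$, $(1:1:0)$, $(1:x_j:0)$, and put $a_O=a_{O'}=1$ and $d=\prod a_P$. For $P$ in a block,
\begin{equation}\label{eq:centre}
c_j-P=\frac{(x_ja_P-b_P)u_1-u_2}{a_P}.
\end{equation}
Matched points have the same numerator, so $f(c_j)$ is $x_j(x_j-1)$ times a square. This gives (2).

For general parameters no three points of $X$ are collinear. Indeed, the differences between one vertex of a cube and two others are $\sum\epsilon_jt_j\xi_j$ and $\sum\epsilon_j't_j\xi_j$ with $\epsilon,\epsilon'$ non-proportional, and their determinant is
\[\sum_{i<j}(\epsilon_i\epsilon_j'-\epsilon_j\epsilon_i')t_it_j(x_j-x_i)\neq0.\]
A triple meeting both halves of a double cube reduces to this case on setting $t=0$ or $t'=0$. No difference within a block has direction $(1,0)$, $(1,1)$, or $(0,1)$, and different blocks can be translated independently, which handles the remaining triples. A general common translation of the blocks then ensures that no two lines joining points of $X$ meet on the line $a=0$. So (1) holds on a dense open subset of the parameter space.

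Each requirement in (3)--(5) will follow from an open condition at one prime. By weak approximation it suffices to meet each separately, at any sufficiently large prime $v$. Let $\pi$ denote a uniformizer. We start from parameters in $F$ that are general subject to one equation, and perturb them.

For (3), let $P$ lie in a block. Translate all blocks so that $a_P=0$, and perturb to $a_P=\pi$. Up to sign and squares, $\nu_{PQ}$ is $a_Pa_Q$ times a product of $3\times3$ determinants in the coordinates $(a,b,c)$, and these are units. So $d$ and $\nu_{PQ}$ have odd valuation, while $q$ is a unit.

For (4), translate the block of $R$ so that $R$ lies on the line $PQ$. Differences in two different blocks are parallel only if both belong to the same $\mu_j$. So the line contains no further point of $X$, except the partner of $R$ when $PQ\in\mu_j$. Now translate the block of $R$ by $(0,\pi)$.

For (5), take $P=p+t_j\xi_j$ and $Q=p+t_j'\xi_j$ in a double cube, and start from $t_j=t_j'$ and $u=(1,x_ja_P-b_P)$. For $R\ne P,Q$ in a block, \eqref{eq:centre} gives $(c_j-R)(u)=k_R/a_R$ with $k_R\ne0$, and $(k_R,a_R)$ determines $R$. A common translation by $\tau\xi_j$ changes this value to $k_R/(a_R+\tau)$. So for general $\tau$, the forms in $X\cup\{c_1,\dots,c_s\}$ take distinct values at $u$, except that $P,Q,c_j$ agree. Now perturb so that $t_j'-t_j=\pi^{e_0-1}$ and the numerator of \eqref{eq:centre} takes the value $\pi$. Then $(P-Q)(u)=\pi(a_Q^{-1}-a_P^{-1})$ has valuation $e_0$. Both $f(c_j)$ and $(c_j-P)(c_j-Q)$ take square values at $u$, so the node has sign $+1$.
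\end{proof}

We fix such a configuration for the rest of this section.

\subsection{$\sqrt2$-Selmer groups}

Let $V$ be the space of subsets of $X$ of even size, modulo $X$, with the pairing $\langle T,T'\rangle=|T\cap T'|\bmod2$. Put $\delta_{PQ}=\{P,Q\}$. The $\delta_{PQ}$ with $PQ$ ordinary span $V$. We have $J_u[2]=V$ with its Weil pairing. Thus $H^1(k,V)=k^\times/2\otimes V$ is the group of tuples $(\alpha_P)\in(k^\times/2)^X$ with product $1$, modulo the diagonal, and $\langle\alpha,\delta_{PQ}\rangle=\alpha_P\alpha_Q$.

We use two $\Z[\sqrt2]$-lattices with an action of $S_n$. The first is $\Lambda_0=\Z[\sqrt2]$ with trivial action. For the second, let $A=\{x\in\Z^n:\sum x_i=0\}$, let $A^*$ be its dual, let $2^k$ exactly divide $n$, and put
\[\Lambda_1=\Z[\sqrt2]\,A+(\sqrt2)^k\,\Z[\sqrt2]\,A^*.\]
Since $A^*/A$ is cyclic of order $n$, this lattice is self-dual at $\sqrt2$. Write $\overline\Lambda=\Lambda/\sqrt2\Lambda$.

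Let $D$ be the space of subsets of $\{1,\dots,n\}$ of even size, modulo the whole set when $n$ is even. It is zero for $n=2$, and absolutely irreducible and nontrivial for $n\ge3$. Also $D^{\sigma_0}=0$.

\begin{lemma}\label{lem:module}
There is an orthogonal decomposition $\overline\Lambda_1=I\oplus D$, where $I=0$ for odd $n$ and $I=\F_2$ for even $n$. The group $H^1(S_n,D)$ is zero for odd $n$. For even $n$ it is spanned by the cocycle $\omega(\sigma)=\{n\}+\{\sigma n\}$.
\end{lemma}

\begin{proof}
The map $A/2A\to\overline\Lambda_1$ preserves the pairing, so its kernel lies in the radical. The radical is zero for odd $n$. For even $n$ it is spanned by $(n-1,-1,\dots,-1)\in nA^*\subseteq\sqrt2\Lambda_1$. So the image is $D$, and we let $I$ be its orthogonal complement.

For odd $n$ we have $\F_2^n=\F_2\oplus D$, and Shapiro's lemma gives $H^1(S_n,D)=0$. For even $n\ge4$, the odd case allows us to assume that a cocycle vanishes on $S_{n-1}$. It is then determined by its value on the transposition $(n-1\ n)$. This value is fixed by $S_{n-2}$, so it is $0$ or $\{n-1,n\}$.
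\end{proof}

When discussing $\Lambda_0$, we use the same notation with $I=\F_2$ and $D=0$. For either lattice, let $J_\Lambda=J_u\otimes_\Z\Lambda$ be the twisted abelian variety of \cite{MRSi}. It has multiplication by $\sqrt2$, with kernel
\[M=V\otimes\overline\Lambda=(V\otimes I)\oplus(V\otimes D).\]
Let $W_v(u,\Lambda)\subseteq H^1(F_v,M)$ be the Kummer image of $J_\Lambda(F_v)$, and let $\Sel(u,\Lambda)\subseteq H^1(F,M)$ be the Selmer group. Then $\Sel(u,\Lambda_0)$ is the $2$-Selmer group of $J_u$. For $n=2$, the group $\Sel(u,\Lambda_1)$ is that of the quadratic twist $J_u^q$.

Self-duality of $\Lambda$ gives a $\Z[\sqrt2]$-linear isogeny of odd degree from $J_\Lambda$ to its dual. So $W_v$ is its own annihilator under the local Tate pairing. It is also locally constant in $u\in F_v^2$: the solubility of each covering is an open condition, and $W_v$ has constant size. Scaling $u$ does not change it.

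\begin{lemma}\label{lem:stable}
If $\dim\Sel(u,\Lambda_1)\le2g\dim I$, then $\rank J_u(K)=\rank J_u(F)$.
\end{lemma}

\begin{proof}
The group $J_{\Lambda_1}(F)[\sqrt2]$ already has dimension $2g\dim I$, so $J_{\Lambda_1}(F)$ is finite. Its rank over $\Z[\sqrt2]$ is $\dim(J_u(N)\otimes A\otimes\Q)^{S_n}=\rank J_u(K)-\rank J_u(F)$.
\end{proof}

\subsection{Nodes and silent primes}

At a smooth point, $W_v$ is the unramified subgroup $H^1_{\rm ur}$. At a node of depth $e$ and sign $\varepsilon$ at $PQ$, the Jacobian is semistable of toric rank one. The torus contributes a saturated submodule $\Z_2\tilde\delta\subseteq T_2J_u$, with $\tilde\delta$ reducing to $\delta_{PQ}$. This submodule is $\Z_2(1)$ twisted by the unramified character with value $\varepsilon$. By the Picard--Lefschetz formula \cite[IX, XV]{SGA}, a suitable generator of tame inertia acts by
\begin{equation}\label{eq:PL}
x\longmapsto x+2e\langle x,\tilde\delta\rangle\tilde\delta .
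\end{equation}

\begin{lemma}\label{lem:node}
Let $v$ be admissible with Frobenius $\sigma\in S_n$, and let $u$ have a node of sign $\varepsilon$ at $PQ$.
\begin{enumerate}
\item[(a)] Suppose the depth is $1$, and put $\nu=d\prod_{R\ne P,Q}(P-R)(u)$. Then $W_v(u,\Lambda_0)$ consists of the $\alpha$ such that, for some $m\in\F_2$, the valuation of $\alpha$ is $m\delta_{PQ}$ and $\alpha_P\alpha_Q\nu^m$ is a square. If $\sigma$ has odd order, then $W_v(u,\Lambda)=W_v(u,\Lambda_0)\otimes\overline\Lambda{}^\sigma$. If $\sigma=\sigma_0$, then $H^1(F_v,V\otimes D)=0$.
\item[(b)] Suppose the node is deep. Let $\Xi\subseteq M$ be the image of $\delta_{PQ}\otimes\Lambda^{\sigma=\varepsilon}$. Then
\[F_v^\times/2\otimes\Xi\ \subseteq\ W_v(u,\Lambda)\ \subseteq\ H^1_{\rm ur}+F_v^\times/2\otimes\Xi .\]
In particular $\langle x,\xi\rangle\in F_v^\times/2$ is trivial for $x\in W_v$ and $\xi\in\Xi$, and $W_v=H^1_{\rm ur}$ if $\Xi=0$.
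\end{enumerate}
\end{lemma}

\begin{proof}
As $v$ is odd, $W_v$ is the image of $J_\Lambda(F_v)[2^\infty]$, and also the image of $H^1(F_v,T_2J_\Lambda)$.

(a) By \eqref{eq:PL}, the valuation of a class in $W_v(u,\Lambda_0)$ is a multiple of $\delta_{PQ}$. By the descent formula recalled in \S\ref{sec:points}, the Kummer class of $\delta_{PR}$, for $R\ne P,Q$, has valuation $\delta_{PQ}$ and satisfies $\alpha_P\alpha_Q=\nu$. An unramified class is orthogonal to it exactly when $\alpha_P\alpha_Q$ is a square. So $W_v$ lies in the stated group, and both have dimension $2g$. If $\sigma$ has odd order, then $\Lambda\otimes\Z_2$ is the sum of its invariants and a complement with no invariants modulo $\sqrt2$. By local duality and the Euler characteristic formula, the complement contributes no cohomology.

(b) Each $\lambda\in\Lambda^{\sigma=\varepsilon}$ gives an equivariant map $\Z_2(1)\to T_2J_\Lambda$ with image spanned by $\tilde\delta\otimes\lambda$. Kummer theory then gives the first inclusion.

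For the second, let $x\in J_\Lambda(F_v)[2^\infty]$ and put $z=\langle x,\tilde\delta\rangle\in\Lambda\otimes\Q_2/\Z_2$. Then $\varepsilon\sigma z=z$. Summing over the powers of $\varepsilon\sigma$, whose order divides $e_0$, gives $e_0z\in\Lambda^{\sigma=\varepsilon}\otimes\Q_2/\Z_2$. If $\sqrt2y=x$, then the generator of inertia moves $y$ by $\tilde\delta\otimes\sqrt2e_0z$. This element is killed by $\sqrt2$, and so lies in $\Xi$. The last assertions follow because $W_v$ is its own annihilator.
\end{proof}

\subsection{Rational points on the pencil}\label{sec:points}

Consider tuples in $(F(u)^\times/2)^X$, modulo the diagonal, of the form
\[\alpha_P=\gamma_P\prod_{Q\ne P}L_{PQ}^{m_{PQ}},\qquad\gamma_P\in F^\times/2,\quad m_{PQ}=m_{QP}\in\F_2.\]
We write their group additively and regard $m$ as a graph on $X$. Let $\cV$ be the subgroup with $\prod\alpha_P=1$. Its elements are the sums $\gamma+\sum m_{PQ}L_{PQ}\otimes\delta_{PQ}$ with $\gamma\in H^1(F,V)$.

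Call a tuple \emph{balanced} if all vertex degrees of $m$ have the same parity, that is, if $\sum m_{PQ}\delta_{PQ}=0$. In that case $\alpha_P\alpha_Q$ is represented by a form of even degree prime to $L_{PQ}$. Let $\ev_{PQ}(\alpha)\in F^\times/2$ be its value at $u_{PQ}$, and put
\[\rho_{PQ}(\alpha)=\ev_{PQ}(\alpha)\,\nu_{PQ}^{m_{PQ}}.\]

For $z\in X\cup\{c_1,\dots,c_s\}$, define the tuple $\eta_z$ by $(\eta_z)_P=z-P$ for $P\ne z$, and $(\eta_P)_P=d\prod_{R\ne P}(P-R)$. The graph of $\eta_P$ is the star at $P$, and that of $\eta_{c_j}$ is $\mu_j$. Both are balanced. From the definitions and Proposition \ref{prop:config}(2),
\begin{equation}\label{eq:res}
\rho_{PQ}(\eta_z)=\begin{cases}\kappa_j&\text{if $z=c_j$ and $PQ\in\mu_j$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
The product of the coordinates is $d$ for $\eta_P$ and $d\kappa_j$ for $\eta_{c_j}$.

Let $\cG\subseteq\cV$ consist of the sums $\sum_{z\in Z}\eta_z$, where $Z$ is a subset of even size of $X\cup\{c_j:\kappa_j\in F^{\times2}\}$. Each such $z$ is the $x$-coordinate of a rational point. By the usual descent formula \cite{PS}, the elements of $\cG$ specialize to Kummer classes of points of $J_u(F)$. The pairs lying in no matching form a connected graph on $X$, so $\sum_{z\in Z}\eta_z$ vanishes only for $Z=\emptyset$ and $Z=X$. Hence
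\begin{equation}\label{eq:dim}
\dim\cG=2g+\#\{j:\kappa_j\in F^{\times2}\}.
\end{equation}
Let $\cG^q$ be the corresponding group for the quadratic twist, in which $d$ and $\kappa_j$ are replaced by $qd$ and $q\kappa_j$.

\begin{lemma}\label{lem:rigid}
Let $\alpha\in\cV$ be balanced, with $\gamma$ unramified at the primes of Proposition \ref{prop:config}(4). If $\rho_{PQ}(\alpha)=1$ for all ordinary $PQ$, then $\alpha\in\cG$. If $\rho_{PQ}(\alpha)=q^{m_{PQ}}$ for all ordinary $PQ$, then $\alpha\in\cG^q$.
\end{lemma}

\begin{proof}
The second assertion is the first one for the twist. We begin by showing that $m$ is a sum of stars and matchings $\mu_j$. For $g=1$ this holds because the balanced graphs on four vertices form a space of dimension $4$.

Let $g\ge2$, and put $\partial m(PRQ)=m_{PR}+m_{PQ}+m_{RQ}$. At a prime $v$ from (4),
\[0\equiv v(\rho_{PR}(\alpha))\equiv\sum_{Q'\neq P,R}\partial m(PRQ')\,v([PRQ'])\pmod2.\]
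So for $P,Q,R$ as in (4), we have $\partial m(PRQ)=0$ if $PQ$ is in no matching, and $\partial m(PRQ)=\partial m(PRR')$ if $PQ,RR'\in\mu_j$.

Adding stars does not change $\partial m$, so we may assume $m_{OP}=0$ for all $P$. Taking $Q=O$ shows that $m$ vanishes between different blocks. Taking $Q=O'$ shows that $m_{O'P}$ is constant on the union of the blocks, and we make it zero by adding the star at $O'$ if necessary. The remaining relations say that $m$ vanishes on unmatched pairs within a block, and is constant on the ordinary pairs of each $\mu_j$. After adding matchings, $m$ is supported on $OO'$. Being balanced, it is zero.

Thus $\alpha=\gamma'+\sum_{z\in Z}\eta_z$ for some $Z$ and some constant tuple $\gamma'$. By \eqref{eq:res}, we have $\gamma'_P=\gamma'_Q$ whenever $PQ$ is in no matching, so $\gamma'$ is diagonal. An ordinary pair of $\mu_j$ now shows that $\kappa_j$ is a square if $c_j\in Z$. Finally $1=\prod\alpha_P=d^{|Z|}$, so $|Z|$ is even by (3).
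\end{proof}

\subsection{Selmer groups from local data}

Fix a finite set $S_0$ of places containing the infinite places and the primes of Proposition \ref{prop:config}(4) and (5). We take it so large that every $v\notin S_0$ is admissible and has a smooth point, and that $q$ and the determinants of all pairs of distinct forms $L_{PQ}$ are $S_0$-units. For $v\notin S_0$, suitable lifts of nonzero multiples of $u_{PQ}\bmod v$ have nodes of any given depth at $PQ$. Their sign is the residue symbol of $\nu_{PQ}$.

A \emph{datum} $\cD$ is a finite set $S\supseteq S_0$ together with points $u_v\in F_v^2$, for $v\in S$, at which no $L_{PQ}$ vanishes. Let $H$ be the Hilbert class field of $F$. Call $\cD$ \emph{coherent} if each id\`ele $(L_{PQ}(u_v))_{v\in S}$ has trivial Artin symbol in $H(\sqrt q)/F$. Adding a prime with a deep node preserves coherence, since $2h\mid e_0$. A point $u\in\OO_{F,S}^2$ is \emph{adapted} to $\cD$ if:
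\begin{itemize}
\item for $v\in S$, the groups $W_v$ and the square classes of the $L_{PQ}$ are the same at $u$ as at $u_v$;
\item the $L_{PQ}(u)$ generate distinct primes $\p_{PQ}$ of $\OO_{F,S}$, each with Frobenius conjugate to $\sigma_0$.
\end{itemize}

\begin{proposition}\label{prop:adapted}
Every coherent datum has adapted points, with the $\p_{PQ}$ of arbitrarily large norm.
\end{proposition}

This is proved in Section \ref{sec:primes}.

Let $\cV_S(\Lambda)$ be the group of pairs $x=(\alpha,\beta)$, where $\alpha\in\cV\otimes I$ and $\beta\in H^1(F,V\otimes D)$, such that $\gamma$ and $\beta$ are unramified outside $S$. Specialization gives classes $x(u_v)\in H^1(F_v,M)$. Let $\cS^+(\cD,\Lambda)$ be the subgroup on which $x(u_v)\in W_v(u_v,\Lambda)$ for all $v\in S$. Let $\cS(\cD,\Lambda)\subseteq\cS^+(\cD,\Lambda)$ be the subgroup on which $\alpha$ is balanced and
\begin{equation}\label{eq:hilbert}
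\prod_{v\in S}\bigl(\rho_{PQ}(\alpha),L_{PQ}(u_v)\bigr)_v=1\qquad\text{for all pairs }PQ.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $u$ be adapted to $\cD$. Then $x\mapsto x(u)$ is injective on $\cV_S(\Lambda)$, and every element of $\Sel(u,\Lambda)$ is $x(u)$ for some $x\in\cS^+(\cD,\Lambda)$. If $x\in\cV_S(\Lambda)$ has $\alpha$ balanced, then $x(u)$ satisfies the local conditions outside $S$ if and only if \eqref{eq:hilbert} holds.
\end{lemma}

\begin{proof}
The valuation of $\alpha(u)$ at $\p_{PQ}$ is $m_{PQ}\delta_{PQ}$, and $u$ is smooth at the other primes outside $S$. The first two claims therefore follow from Lemma \ref{lem:node}(a). Modulo $\p_{PQ}$, the point $u$ is a nonzero multiple of $u_{PQ}$. So for balanced $\alpha$, the condition at $\p_{PQ}$ says that $\rho_{PQ}(\alpha)$ is a square there. This class has even valuation outside $S$, so Hilbert reciprocity turns the condition into \eqref{eq:hilbert}.
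\end{proof}

\begin{lemma}\label{lem:step}
Let $\cD$ be coherent, and let $\cD'$ be obtained by adding a prime $w$ with a deep node. Let $\Xi$ be as in Lemma \ref{lem:node}(b).
\begin{enumerate}
\item[(a)] If $\Xi=0$, then $\cS(\cD',\Lambda)=\cS(\cD,\Lambda)$.
\item[(b)] If $\Xi=\F_2\xi$ and $\langle x(u_w),\xi\rangle$ is nontrivial for some $x\in\cS(\cD,\Lambda)$, then $\cS(\cD',\Lambda)\subsetneq\cS(\cD,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $L_{PQ}(u_w)$ have even valuation. Hence $x'\in\cV_{S\cup\{w\}}(\Lambda)$ lies in $\cV_S(\Lambda)$ exactly when $x'(u_w)$ is unramified, and then $w$ contributes nothing to \eqref{eq:hilbert}. This gives (a).

For (b), let $u$ be adapted to $\cD'$ and let $x'\in\cS(\cD',\Lambda)$. Both $x(u)$ and $x'(u)$ satisfy the local conditions away from $w$. By global reciprocity they are orthogonal at $w$. The unramified class $x(u_w)$ pairs nontrivially with $\pi_w\otimes\xi$, for a uniformizer $\pi_w$. By Lemma \ref{lem:node}(b), the class $x'(u_w)$ must be unramified, so $x'\in\cS(\cD,\Lambda)$. The same lemma shows that $x\notin\cS(\cD',\Lambda)$.
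\end{proof}

\subsection{Twists of minimal Selmer rank}

We build a datum $\cD_0$ in four steps.
\begin{enumerate}
\item[(i)] At the primes of Proposition \ref{prop:config}(4), take smooth points. At those of (5), take the points given there. Choose $u_v$ arbitrarily at the other places of $S_0$.
\item[(ii)] For each ordinary $PQ$, add a prime with trivial Frobenius and a node of depth $1$ and sign $-1$ at $PQ$. For each $(\sigma,\varepsilon)\in S_n\times\{\pm1\}$, also add a prime with Frobenius $\sigma$ and a deep node of sign $\varepsilon$ at $PQ$. These primes exist by Chebotarev's theorem, because $\nu_{PQ}\notin\langle q\rangle$.
\item[(iii)] For each pair $PQ$, add a prime with a node of depth $1$ at $PQ$, choosing its Frobenius in $H(\sqrt q)$ so that the datum becomes coherent.
\item[(iv)] Choose ordinary pairs $T_1,\dots,T_{2g}$ whose classes $\delta_{T_i}$ form a basis of $V$. For each $i$ in turn, add a principal prime $w_i=(\pi_i)$, split completely in $N$, with $\pi_i$ a square at every place already in $S$. Give it a deep node at $T_i$, with $u_{w_i}$ congruent to a nonsquare multiple of $u_{T_i}$.
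\end{enumerate}
The primes in (iv) can be taken to split in a suitable ray class field. By Hilbert reciprocity, every $S$-unit, for the set $S$ preceding $w_i$, is a square at $w_i$. In particular, the node at $w_i$ has sign $+1$, each $\pi_j$ with $j\ne i$ is a square at $w_i$, and $L_{PQ}(u_{w_i})$ is a nonsquare unit for $PQ\ne T_i$.

Call a datum \emph{allowed} if it is obtained from $\cD_0$ by adding primes with deep nodes at which all the $\pi_i$ are squares. Allowed data are coherent. If $I\ne0$, put $y_i=(\pi_i\otimes\delta_{T_i},0)$ and let $\mathcal Y$ be the span of the $y_i$. If $I=0$, put $\mathcal Y=0$.

\begin{lemma}\label{lem:balanced}
Let $\cD$ be allowed. Then $\mathcal Y\subseteq\cS^+(\cD,\Lambda)$, and no nonzero element of $\mathcal Y$ satisfies \eqref{eq:hilbert}. For every adapted $u$ we have $\Sel(u,\Lambda)\simeq\cS(\cD,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume $I\ne0$. The class $y_i$ lies in $W_{w_i}$ by Lemma \ref{lem:node}(b), and it is trivial at the other places of $S$. For $PQ\ne T_i$,
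\[\Bigl(\frac{\pi_i}{\p_{PQ}}\Bigr)=\prod_{v\in S}(\pi_i,L_{PQ}(u_v))_v=(\pi_i,L_{PQ}(u_{w_i}))_{w_i}=-1.\]
So for $\sum\epsilon_iy_i$, the product in \eqref{eq:hilbert} is $(-1)^{\langle\sum\epsilon_i\delta_{T_i},\delta_{PQ}\rangle}$. This proves the second claim.

Now let $x\in\cS^+(\cD,\Lambda)$, and sum the local pairings of $x(u)$ with $y_i$. Only the primes $\p_{PQ}$ contribute, and we get $\sum m_{PQ}\langle\delta_{PQ},\delta_{T_i}\rangle=0$ for every $i$. So $\alpha$ is balanced, and Lemma \ref{lem:compare} gives the last claim.
\end{proof}

Let $\cU(\Lambda)$ be the group of pairs $(\alpha,\beta)$ such that $\beta$ is inflated from $S_n$, the tuple $\alpha$ is balanced, and $\ev_{PQ}(\alpha)\in\langle\nu_{PQ},q\rangle$ for all ordinary $PQ$. Since $\ev_{PQ}(\alpha)$ is $\gamma_P\gamma_Q$ times an $S_0$-unit, we have $\cU(\Lambda)\subseteq\cV_{S_0}(\Lambda)$. Steps (i) and (ii) are designed to control these classes.

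\begin{lemma}\label{lem:tests}
Let $\cD$ be allowed, and put $\cU^+(\Lambda)=\cU(\Lambda)\cap\cS^+(\cD,\Lambda)$. Then $\cU^+(\Lambda_0)\subseteq\cG$. If $n=2$, then $\cU^+(\Lambda_1)\subseteq\cG^q$. If $n\ge3$, then $\dim\cU^+(\Lambda_1)\le2g\dim I$. In all cases the elements of $\cU^+(\Lambda)$ satisfy \eqref{eq:hilbert}.
\end{lemma}

\begin{proof}
If $I=0$, then $\cU(\Lambda)=0$ by Lemma \ref{lem:module}. So assume $I\ne0$, and let $(\alpha,\beta)\in\cU^+(\Lambda)$. Let $PQ$ be ordinary. At the prime of depth $1$ in (ii), both $\rho_{PQ}(\alpha)$ and $q$ are squares and $\nu_{PQ}$ is not. Hence $\rho_{PQ}(\alpha)\in\langle q\rangle$.

Next use the deep prime with $\sigma=(1\,2)$, at which $q$ is a nonsquare. Take $\varepsilon=-1$ if $n=2$ and $\Lambda=\Lambda_1$, and $\varepsilon=1$ otherwise. Then $\Xi$ contains $\delta_{PQ}\otimes I$. This is clear when $\Lambda$ has rank one. For $\Lambda_1$ with $n\ge4$, it holds because $(1\,2)$ fixes $\Lambda_1^{\sigma_0}=\Lambda_1^{S_{n-1}}$, which reduces to $I$. So $\ev_{PQ}(\alpha)$ is a square at this prime. It follows that $\rho_{PQ}(\alpha)=1$ when $\varepsilon=1$, and $\rho_{PQ}(\alpha)=q^{m_{PQ}}$ when $\varepsilon=-1$.

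By (i), Lemma \ref{lem:rigid} applies, and gives $\alpha\in\cG$ or $\alpha\in\cG^q$ respectively. By \eqref{eq:res}, we now have $\rho_{PQ}(\alpha)\in\langle q\rangle$ for every pair, so \eqref{eq:hilbert} holds by coherence.

It remains to bound the dimension for $\Lambda_1$ with $n\ge4$ even. Write $\alpha=\sum_{z\in Z}\eta_z$. An $n$-cycle fixes no nonzero vector of $\Lambda_1$. So at the $j$-th prime of Proposition \ref{prop:config}(5), the local condition is the unramified one. There $\eta_{c_j}$ is the only ramified $\eta_z$, so $c_j\notin Z$. Thus $Z$ defines an element $T\in V$, and $\ev_{PQ}(\alpha)=\nu_{PQ}^{\langle T,\delta_{PQ}\rangle}$. By Lemma \ref{lem:module}, we have $\beta=T'\otimes\omega$ with $T'\in V$.

Finally use the deep primes with $\sigma=(1\,2\cdots n)$ and $\varepsilon=-1$. The lattice $\Lambda_1^{\sigma=-1}$ has rank one. Let $(a,\lambda)\in I\oplus D$ generate its reduction, and put $b=\langle\omega(\sigma),\lambda\rangle$. The local conditions give $\langle aT+bT',\delta_{PQ}\rangle=0$ for all ordinary $PQ$, so $aT+bT'=0$. If $a=0$, then $\lambda$ is a nonzero $\sigma$-fixed element of $D$. It must be $\{1,3,\dots,n-1\}$, and so $b=1$. Hence $(T,T')$ lies in a space of dimension $2g$.
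\end{proof}

\begin{proposition}\label{prop:minimal}
There is an allowed datum $\cD$ with $\cS(\cD,\Lambda)=\cU^+(\Lambda)$ for both $\Lambda=\Lambda_0$ and $\Lambda=\Lambda_1$.
\end{proposition}

\begin{proof}
Let $\cD$ be allowed, and suppose that $x\in\cS(\cD,\Lambda)$ is not in $\cU(\Lambda)+\mathcal Y$. By Lemma \ref{lem:node}(b), we can subtract an element of $\mathcal Y$ to obtain $(\alpha,\beta)\notin\cU(\Lambda)$ with $\gamma$ unramified at every $w_i$. We look for a prime $w$, at which all $\pi_i$ are squares, to which Lemma \ref{lem:step}(b) applies. The group $\mathcal Y$ is locally trivial at such a prime. By Chebotarev's theorem, it suffices to specify an ordinary pair $PQ$ and a Frobenius element $\tilde\sigma\in\Gal(\overline F/F)$.

Suppose first that $\beta$ is not inflated from $S_n$. Then $\beta$ maps $\Gal(\overline F/N)$ onto $V'\otimes D$ for some nonzero $V'\subseteq V$. Choose $PQ$ with $\delta_{PQ}$ not orthogonal to $V'$. Let $N'$ be obtained from $N$ by adjoining the square roots of $\nu_{PQ}$ and the $\pi_i$. Since $S_n$ acts trivially on $\Gal(N'/N)$, the image of $\Gal(\overline F/N')$ is still $V'\otimes D$.

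Choose $\tilde\sigma$ inducing $(1\,2)$ on $N$, negating $\sqrt{\nu_{PQ}}$, and fixing each $\sqrt{\pi_i}$. The eigenspace of $(1\,2)$ for $-1$ has rank one, so $\Xi$ is spanned by $\xi=\delta_{PQ}\otimes\{1,2\}$. After multiplying $\tilde\sigma$ by an element of $\Gal(\overline F/N')$, we have $\langle\beta(\tilde\sigma),\xi\rangle\ne0$, as required.

Otherwise $I\ne0$, and $\ev_{PQ}(\alpha)\notin\langle\nu_{PQ},q\rangle$ for some ordinary $PQ$. This class has even valuation at each $w_i$. So $q$, $\nu_{PQ}$, $\ev_{PQ}(\alpha)$, and the $\pi_i$ are independent in $F^\times/2$. Choose $\tilde\sigma$ fixing $\sqrt{\nu_{PQ}}$ and each $\sqrt{\pi_i}$, and negating $\sqrt{\ev_{PQ}(\alpha)}$. On $N$, let it induce $\sigma_0$ if $\Lambda=\Lambda_1$, and an $n$-cycle if $\Lambda=\Lambda_0$. Then $\Xi=\delta_{PQ}\otimes I$, and Lemma \ref{lem:step}(b) applies again.

The groups $\cS$ are finite. Starting from $\cD_0$, we therefore reach $\cS(\cD,\Lambda_1)\subseteq\cU(\Lambda_1)+\mathcal Y$ in finitely many steps. We then do the same for $\Lambda_0$. The primes added in this second stage have sign $+1$ and Frobenius an $n$-cycle, so they leave $\cS(\cD,\Lambda_1)$ unchanged by Lemma \ref{lem:step}(a). Now $\cS\subseteq\cU^++\mathcal Y$ for both lattices. The statements about \eqref{eq:hilbert} in Lemmas \ref{lem:balanced} and \ref{lem:tests} give $\cS=\cU^+$.
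\end{proof}

\section{Proof of Proposition \ref{prop:adapted}}\label{sec:primes}

We first recall the results that we use. Let $\fb\simeq\Z^k$ be a fractional ideal of a number field $E$. For $z\in\fb$, put $\vartheta_\fb(z)=\log\Nm(z\fb^{-1})$ if $z\fb^{-1}$ is prime, and $\vartheta_\fb(z)=0$ otherwise. Let $W$ be a positive integer divisible by all primes up to $w$, and let $b\in\fb$ with $b\fb^{-1}$ prime to $W$. Put $\vartheta_{b,W}(z)=c_W\vartheta_\fb(b+Wz)$, where $c_W$ is chosen to make the mean value $1$.

Averages are taken over the dilate by $Y$ of a fixed convex body. A quantity is \emph{negligible} if the upper limit of its absolute value, as $Y\to\infty$, tends to $0$ as $w\to\infty$, uniformly in $W$ and the residues $b$. Let $\psi_1,\dots,\psi_t$ be fixed, pairwise non-proportional linear forms over $\OO_E$.

\begin{enumerate}
\item[(A)] The average of $\prod_i\vartheta_{b_i,W}(\psi_i(z))$ differs negligibly from $1$. In particular, every Gowers norm of $\vartheta_{b,W}-1$ is negligible. This is the main theorem of \cite{Kai}, in its form for fractional ideals and convex bodies.
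\item[(B)] Let $h_i$ be real functions with $h_i\ll\vartheta_{b_i,W}+1$. All Gowers norms of $h_1$ are negligible if and only if its correlation with nilsequences of each fixed degree and complexity is negligible. In that case the average of $\prod_ih_i(\psi_i(z))$ is negligible.

This is the Green--Tao transference principle, with (A) providing the majorant. The equivalence combines the dense model theorem \cite[\S4]{DK} with the inverse theorem \cite{GTZ} and its converse \cite[\S11]{GT1}. The last assertion is the generalized von Neumann theorem \cite[\S7]{GT1}. See the appendices of \cite{Kai} for the passage from $\Z$ to $\Z^k$.
\item[(C)] Let $\mathbf g_Y$ be polynomial maps of bounded degree from $\Z^k$ to a fixed nilmanifold. Call them \emph{totally equidistributed} if they equidistribute as $Y\to\infty$ on the dilates of each fixed cube, in each fixed residue class. This fails exactly when there is a nontrivial horizontal character $\eta$ such that, along a subsequence, the coefficients of $\eta\circ\mathbf g_Y$ in each degree $j\ge1$ are $O(Y^{-j})$ modulo $1$. Along a subsequence, any $\mathbf g_Y$ is the product of a slowly varying map, a totally equidistributed map into a fixed subnilmanifold, and a rational map of fixed period. See \cite[\S\S8--10]{GT2} and \cite[Appendix D]{GTZ}.
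\end{enumerate}

Let $C$ be the conjugacy class of $\sigma_0$. It lies in the commutator subgroup $A_n$ of $S_n$. So the class function
\[\chi=\frac{|A_n|}{|C|}\,1_C-1_{A_n}\]
is a linear combination of irreducible characters of degree greater than $1$. For $x\in\OO_F\simeq\Z^k$, put $\Phi(x)=\vartheta_{\OO_F}(x)\,\chi(\Frob_{(x)})$, omitting the ramified primes. In the next lemma we pull nilsequences back along a norm form, as Browning and Matthiesen do in \cite{BM}.

\begin{lemma}\label{lem:nil}
Fix a nilmanifold, a degree, a Lipschitz function $\varphi$, and a residue class of $\OO_F$. Then the sum of $\Phi(x)\varphi(\mathbf g(x))$ over the $x\in[-Y,Y]^k$ in this class is $o(Y^k)$, uniformly in polynomial maps $\mathbf g$ of that degree.
\end{lemma}

\begin{proof}
Suppose this fails for a sequence $\mathbf g=\mathbf g_Y$. Apply the factorization in (C), and split the range into boundedly many small cubes and residue classes. The prime element theorem \cite{Mitsui} bounds the error from freezing the slowly varying factor, and from discarding a thin neighbourhood of the locus of norm zero. We may thus assume that $\mathbf g$ is totally equidistributed, and that $x$ runs over a fixed residue class in $Y\Omega$, where $\Omega$ is a fixed closed cube in $(F\otimes\mathbb R)^\times$. It suffices to treat constant $\varphi$ and $\varphi$ of mean zero.

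Let $\chi'$ be an irreducible character of degree greater than $1$, and $\psi$ a unitary Hecke character of $F$. By Brauer induction, $L(s,\chi'\otimes\psi)$ has no zero or pole on $\mathrm{Re}(s)=1$. Hence
\[\sum_{\Nm\p\le T}\chi(\Frob_\p)\psi(\p)\log\Nm\p=o(T).\]
Hecke characters detect both the residue class and the region, so Weyl's criterion settles the case of constant $\varphi$.

Now let $\varphi$ have mean zero. We show that the primes in each Frobenius class contribute $o(Y^k)$. Let $\sigma$ represent the class, let $E=N^{\langle\sigma\rangle}$, and put $m=[E:F]$. Each prime in the class is the norm of the same number of primes of $E$ having relative degree one and Frobenius $\sigma$ in $N/E$. Primes of higher relative degree can be ignored.

Write these primes of $E$ as $z\fb^{-1}$, with $\fb$ in a fixed set of representatives of the ideal classes. Then $x=\Nm_{E/F}(z)/c$, where $c$ lies in a fixed finite set and $z$ is taken modulo units of relative norm $1$. As $N/E$ is cyclic, the Frobenius condition is a condition on the residue class and signs of $z$. We are reduced to boundedly many sums
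\[\sum_z\vartheta_\fb(z)\,\varphi\bigl(\mathbf g(\Nm_{E/F}(z)/c)\bigr),\]
each over a fixed residue class in $Y^{1/m}\Omega'$, with $\Omega'$ fixed, bounded, and Jordan measurable. We may approximate $\Omega'$ by a union of cubes.

The second factor is a nilsequence in $z$ of bounded degree and complexity, and it remains so on every residue class. By (A) and (B) for $E$, we may split $z$ into classes modulo a large fixed $W$ and replace each $\vartheta_{b,W}$ by $1$. The cost is an arbitrarily small multiple of $Y^k$. It remains to show that $\mathbf g(\Nm_{E/F}(z)/c)$ is totally equidistributed at scale $Y^{1/m}$.

If not, (C) gives a nontrivial horizontal character $\eta$ such that, along a subsequence, the coefficients of $\eta\circ\mathbf g(\Nm_{E/F}(z)/c)$ in degree $mj$ are $O(Y^{-j})$ modulo $1$. The norm map is dominant and homogeneous of degree $m$. Substituting it is therefore an injective linear map, with fixed rational coefficients, from forms of degree $j$ in $x$ to forms of degree $mj$ in $z$. Apply a rational left inverse and clear denominators. We find that a fixed nonzero multiple of $\eta\circ\mathbf g$ has coefficients $O(Y^{-j})$ modulo $1$ in each degree $j$. By (C), this contradicts the total equidistribution of $\mathbf g$.
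\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adapted}]
Enumerate the forms $L_{PQ}$ as $L_1,\dots,L_t$. By coherence, the ideal supported on $S$ with valuations $v(L_i(u_v))$ is principal. Let $a_i$ be a generator. Fix an integer $\Delta\ge1$ such that the forms $\psi_i=\Delta L_i/a_i$ have coefficients in $\OO_F$.

Let $W$ be divisible by all primes up to $w$ and by high powers of the primes in $S$. By strong approximation, choose $u^0\in\OO_{F,S}^2$ very close to $u_v$ at the finite places of $S$, and smooth at the other primes dividing $W$. Consider the points $u=u^0+\Delta Wz$, where $z\in\OO_F^2$ lies in the dilate by $Y$ of a small cube around $(u_v)_{v\mid\infty}$. For large $Y$ they satisfy the first condition for being adapted. Moreover,
\[L_i(u)/a_i=b_i+W\psi_i(z),\]
with $b_i\in\OO_F$ prime to $W$.

If this element is prime, then its Frobenius lies in $A_n$, by coherence and Artin reciprocity. Put $h_i(x)=c_W\Phi(b_i+Wx)$. Then $(\vartheta_{b_i,W}+h_i)(\psi_i(z))$ vanishes unless $L_i(u)/a_i$ is a prime with Frobenius in $C$. By Lemma \ref{lem:nil}, (A), and (B), the average of
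\[\prod_{i=1}^t(\vartheta_{b_i,W}+h_i)(\psi_i(z))\]
differs negligibly from $1$. So for $w$ large and fixed, there are $\gg Y^{2k}/(\log Y)^t$ points at which all $t$ values are such primes. Their norms are $\gg Y^k$. If two of them generate the same ideal, their ratio is a unit of bounded size, so $u$ lies on one of finitely many $F$-lines. This excludes only $O(Y^k)$ points.
\end{proof}

\section{Proof of the main theorems (Theorems \ref{thm:main} and \ref{thm:pair})}\label{sec:final}

For Theorem \ref{thm:main}, put $r'=r$. If $r'\ge1$, let $s=r'$, with $\kappa_j=1$ for $j\le r$ and $\kappa_j=q$ for $j>r$. If $r'=0$, let $s=1$ and choose $\kappa_1\notin\langle q\rangle$ modulo squares. Take the configuration of Proposition \ref{prop:config}, the datum of Proposition \ref{prop:minimal}, and an adapted point $u$. Put $J=J_u$.

By Lemmas \ref{lem:balanced} and \ref{lem:tests} and Proposition \ref{prop:minimal}, the $2$-Selmer group of $J$ lies in the specialization of $\cG$. This specialization is injective and consists of Kummer classes. Therefore $\dim J(F)/2J(F)=2g+r$ by \eqref{eq:dim}. As $J[2]$ is rational, $\rank J(F)=r$.

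If $n=2$, the same argument with $\cG^q$ gives $\rank J^q(F)=r'-r$, and so $\rank J(K)=r'$. If $n\ge3$, then $\dim\Sel(u,\Lambda_1)\le2g\dim I$, and Lemma \ref{lem:stable} gives $\rank J(K)=r$.

Next let $\phi\in\End(J_{\overline F})$. It commutes with an open subgroup of $\Gal(\overline F/F)$. By \eqref{eq:PL} at $\p_{PQ}$, it commutes on $T_2J$ with $x\mapsto\langle x,\tilde\delta_{PQ}\rangle\tilde\delta_{PQ}$, where $\tilde\delta_{PQ}$ lifts $\delta_{PQ}$. So there is a scalar $\lambda_{PQ}$ such that
\[\phi\tilde\delta_{PQ}=\lambda_{PQ}\tilde\delta_{PQ}\qquad\text{and}\qquad\langle\phi x,\tilde\delta_{PQ}\rangle=\lambda_{PQ}\langle x,\tilde\delta_{PQ}\rangle\quad\text{for all }x.\]
Taking $x=\tilde\delta_{PR}$ gives $\lambda_{PR}=\lambda_{PQ}$. The $\tilde\delta_{PQ}$ span $T_2J$, so $\phi$ acts as a scalar. Hence $\End(J_{\overline F})=\Z$.

Finally, $J$ does not have potentially good reduction at the $\p_{PQ}$. The finite set of primes with this property depends only on the $\overline F$-isogeny class. Since the $\p_{PQ}$ can be taken arbitrarily large, we obtain infinitely many classes. \qed

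\end{document}
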